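\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Case}[1]{\medskip\noindent\emph{Case #1:}}
\newcommand{\Claim}[1]{\medskip\noindent\emph{Claim #1.}}
\newcommand{\Bm}{\mathsf{B}_m(A_n)}
\newcommand{\Pnm}{\mathcal{P}_{n,m}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rem}[1]{\langle #1\rangle}
\newcommand{\tC}{(\mathcal{C})}
\newcommand{\tO}[1]{(\mathcal{O}_{#1})}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
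\DeclareMathOperator{\End}{\mathsf{End}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Maximal $m$-rigid objects in negative CY categories]{A complete classification of maximal $m$-rigid objects in negative cluster categories of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all maximal $m$-rigid objects in the $(-m)$-Calabi-Yau orbit category of type $A_n$, for every $m\geq 1$. This removes the connectedness hypothesis from a theorem of Coelho Sim\~oes and Parsons. We compute all the endomorphism algebras, and characterise them, up to simple blocks, by conditions on their quivers and relations. We prove that the exact recognition problem for these algebras is NP-complete. We also show that, for $n\geq 3$, the largest number of summands of a basic $m$-rigid object is $n+2\lfloor (n-3)/(2m+1)\rfloor$.
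\end{abstract}

\maketitle

\section*{Introduction}

Cluster categories \cite{BMRRT,CCS} and their higher analogues \cite{Thomas} are orbit categories of derived categories with positive Calabi-Yau dimension. In type $A_n$, their maximal rigid objects are well understood. They have $n$ summands and correspond to dissections of a polygon into tiles of a single shape \cite{BM,Thomas}, from which the endomorphism algebras can be read off \cite{Murphy}.

This article is about the negative counterpart $\Bm=\Db(\kk A_n)/\tau\Sigma^{m+1}$, whose Serre functor is $\Sigma^{-m}$. For $m=1$, its maximal rigid objects were classified by Coelho Sim\~oes \cite{CS11}, and they all have connected endomorphism algebras. For general $m$, Coelho Sim\~oes and Parsons classified the maximal $m$-rigid objects \emph{with connected endomorphism algebra} \cite[Theorem 2.10]{CP}. They also introduced tiling algebras, and determined which connected ones arise from these objects \cite[Theorem 3.8]{CP}. Their hypothesis excludes two phenomena: diagonals which cross, and tiles which meet the boundary of the polygon several times.

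Later work on these categories has concentrated on simple-minded systems \cite{CPP,IJ}. Tiling algebras have been extended to other surfaces \cite{BCS}, and higher cluster-tilting objects, which satisfy a condition stronger than maximal rigidity, have been studied in triangulated categories of finite type \cite{BHH}. As far as we know, the disconnected maximal $m$-rigid objects of $\Bm$ have not been described for any $m\geq 2$.

Our main result, Theorem~\ref{thm:main}, classifies all maximal $m$-rigid objects of $\Bm$. We dissect the polygon along the long diagonals only, and record each short diagonal as a label on a vertex. The maximal objects are then exactly the gluings of tiles from an explicit finite list, depending only on $m$, subject to one inequality at each vertex which carries no short diagonal. The tiles which do not occur in the connected case are parametrised by permutations and their cyclic descents.

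Every endomorphism algebra is the product of a tiling algebra and a semisimple algebra (Proposition~\ref{prop:end}). For $m\geq 2$, Theorem~\ref{thm:blocks} determines which families of non-simple blocks occur. There are two conditions on each block, in place of the six in \cite{CP}. When $m=2$ there is at most one non-simple block, whereas for $m\geq3$ blocks can be combined arbitrarily, with any sufficiently large number of simple blocks. One might hope for a similar criterion when the number of simple blocks is prescribed. We show that, with $m$ as part of the input, this problem is NP-complete (Theorem~\ref{thm:NP}). Thus \cite[Theorem 3.8]{CP}, whose conditions can be tested in polynomial time, has no extension of the same kind to all algebras unless $\mathrm{P}=\mathrm{NP}$.

We give two further applications. Theorem~\ref{thm:size} finds the largest possible number of summands. Proposition~\ref{prop:growth} shows that, for every $m\geq 2$, the number of maximal $m$-rigid objects has a strictly larger exponential growth rate than the number of connected ones.

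The polygon model is due to \cite{CS13}. The use of tiles, and the dictionary between tilings and gentle algebras, come from \cite{CP}. The idea of setting some short diagonals aside appears in the treatment of loops in \cite{CS11}. Lemma~\ref{lem:arcs} adapts a known way of counting points off the Linial arrangement; see Remark~\ref{rem:linial}.

\section{Background}

Throughout, $\kk$ is an algebraically closed field, $m\geq1$ and $n\geq 2$. A basic object $T$ of $\Bm$ is \emph{$m$-rigid} if $\Ext^k(T,T)=0$ for $1\leq k\leq m$. It is \emph{maximal} if it is not a proper summand of another basic $m$-rigid object, and \emph{connected} if $\End(T)$ is connected. We write $|T|$ for its number of indecomposable summands. Morphisms and paths are composed from left to right.

\subsection{The polygon model}
Put $w=m+1$ and $N=w(n+1)-2$. Let $\Pnm$ be a disc with $N$ boundary vertices, labelled clockwise by $\ZZ/N$.

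\begin{notation}
The symbol $\equiv$ means congruence of integers modulo $w$, and $\rem{k}\in\{0,\dots,m\}$ is the remainder of $k$ modulo $w$. The clockwise distance from a vertex $x$ to a vertex $y$ is $d(x,y)\in\{0,\dots,N-1\}$, and $[x,y]$ is the corresponding interval of vertices. Two sets of vertices are \emph{far apart} if $d(x,y)\geq w$ and $d(y,x)\geq w$ for all $x$ in the first and $y$ in the second.
\end{notation}

By a \emph{diagonal} we always mean a chord $\{x,y\}$ with $d(x,y)\equiv-1$. This condition is symmetric, because $N\equiv -2$. The diagonals $\{x,x+m\}$ are \emph{short} and the others are \emph{long}. Thus a diagonal is long exactly when its endpoints are far apart, and both distances are then at least $2m+1$.

By \cite{CS13} (see also \cite[Section 1]{CP}), the indecomposable objects of $\Bm$ correspond to the diagonals. An arrow of the Auslander-Reiten quiver adds $w$ to one endpoint, $\tau$ subtracts $w$ from both, and $\Sigma$ adds $1$ to both. We identify basic objects with sets of diagonals.

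Let $a=\{x,y\}$, with integer representatives $x<y<x+N$. The Auslander-Reiten quiver $\ZZ A_n$ of $\Db(\kk A_n)$ has coordinates $(x',y')$, where $x'\equiv x$, $y'\equiv y$ and $0<y'-x'<N$. Its mesh category describes the morphisms \cite{Happel}. In particular, $\Hom((x,y),-)$ is one-dimensional on the rectangle
\begin{equation}\label{eq:rect}
x\leq x'<y\leq y'<x+N,\qquad x'\equiv x,\quad y'\equiv y,
\end{equation}
and zero elsewhere, and every path from $(x,y)$ to a point of the rectangle is nonzero. Distinct points of the rectangle give distinct diagonals. Hence in $\Bm$ the space $\Hom(a,b)$ is one-dimensional if $b=\{x',y'\}$ as in \eqref{eq:rect}, and zero otherwise.

\subsection{Compatible diagonals}
Diagonals $a,b$ are \emph{compatible} if $\Ext^k(a,b)=\Ext^k(b,a)=0$ for $1\leq k\leq m$. The following is a reformulation of \cite[Proposition 2.1]{CP}. We prove it in the form in which it will be used.

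\begin{proposition}\label{prop:compatible}
\begin{enumerate}
\item A short diagonal $\{x,x+m\}$ is compatible with a diagonal $b$ if and only if $b$ has no endpoint in $[x-m,x-1]\cup[x+m+1,x+2m]$.
\item Two long diagonals are compatible if and only if they do not cross and any two of their endpoints are equal or far apart.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a=\{x,x+m\}$. By \eqref{eq:rect}, $\Hom(a,b)\neq0$ if and only if $x\in b$. So $\Ext^k(a,b)\ne0$ if and only if $x-k\in b$. By Serre duality, $\Ext^k(b,a)$ is dual to $\Hom(a,\Sigma^{-m-k}b)$, which is nonzero if and only if $x+m+k\in b$.

(2) Let $a=\{x,y\}$ with $x<y<x+N$. By \eqref{eq:rect}, $\Ext^k(a,b)\neq0$ for some $1\leq k\leq m$ if and only if we can write $b=\{u,v\}$ with
\begin{equation}\label{eq:ext}
x-m\leq u\leq y-w,\qquad y-m\leq v\leq x+N-w,\qquad u\not\equiv x.
\end{equation}
Here $v-y\equiv u-x$ holds automatically. If distinct endpoints are far apart, then \eqref{eq:ext} forces $x<u<y<v<x+N$, which is a crossing. So the stated conditions are sufficient.

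Conversely, let $a$ and $b$ be long and compatible. Suppose that two distinct endpoints are not far apart. By symmetry we may assume that $b=\{u,v\}$, with $u<v<u+N$ and $1\leq x-u\leq m$. Since $b$ is long, $v\leq x+N-w$. As \eqref{eq:ext} fails, we get $v\leq y-w$. Both diagonals are long, so $u-m\leq x\leq v-w$ and $v-m\leq y\leq u+N-w$. This is \eqref{eq:ext} with $a$ and $b$ interchanged, a contradiction.

Finally, suppose that $x<u<y<v<x+N$. These four vertices are pairwise far apart. The failure of \eqref{eq:ext} for $(a,b)$ gives $u\equiv x$, and its failure for $(b,a)$ gives $y\equiv u$. This contradicts $y-x\equiv-1$.
\end{proof}

In particular, every diagonal is compatible with itself. We will think of a short diagonal $\{x,x+m\}$ as the interval $[x,x+m]$, and call it a \emph{cap}. By (1), a cap is compatible with $b$ exactly when each endpoint of $b$ lies in the cap or is far apart from it. It follows that two distinct caps are compatible exactly when they are far apart.

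\section{Classification of maximal $m$-rigid objects}

If $n=2$, then $N=3m+1$, every diagonal is short, and no two caps are far apart. The maximal $m$-rigid objects are then the indecomposable objects. From now on we assume that $n\geq3$.

\subsection{Capped tilings}

\begin{definition}
A \emph{tiling} is a finite nonempty set of pairwise noncrossing chords of a disc. The chords are its \emph{edges}, and their endpoints are its \emph{nodes}. The boundary arcs running clockwise from one node to the next are its \emph{gaps}. The \emph{fan} at a node $v$ is the set of edges at $v$, ordered by the clockwise position of the other endpoint, starting from $v$.

The edges cut the disc into \emph{tiles}. The \emph{length} $\ell(F)$ of a tile $F$ is the number of edges bounding it. A tile is \emph{open} if it contains a gap, and \emph{closed} otherwise. Read clockwise, the boundary of an open tile $F$ alternates between gaps and nonempty paths of edges, called \emph{chains}. The number of chains of $F$ is denoted by $t(F)$.
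\end{definition}

The tiles are the vertices of a tree, the \emph{dual tree}, in which $F$ has valency $\ell(F)$.

\begin{lemma}\label{lem:tilings}
Let $G$ be a tiling with $V$ nodes, $E$ edges, $c$ connected components and $z$ closed tiles.
\begin{enumerate}
\item The chains and closed tiles of $G$ are determined by the underlying graph with its ordered fans. In particular, they are those of the components of $G$.
\item We have $E=V-c+z$ and $\sum_{F\text{ open}}(t(F)-1)=c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that, walking clockwise around a tile, we reach a node along an edge $a$. We leave along the predecessor of $a$ in the fan, or along a gap if $a$ is first in the fan. This gives (1). The first equation in (2) is Euler's formula. The second follows because there are $V$ gaps and $E+1-z$ open tiles.
\end{proof}

The long diagonals of an $m$-rigid object $T$ do not cross. We call the set of these diagonals the \emph{skeleton} of $T$.

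\begin{lemma}\label{lem:nofree}
If $T$ is maximal $m$-rigid, then its skeleton is nonempty, and each cap of $T$ contains a node of the skeleton.
\end{lemma}

\begin{proof}
Since $T\neq0$, it suffices to rule out a cap $J=[x,x+m]$ containing no node. If $J$ is the only summand, then $\{x,x+2m+1\}$ is a long diagonal compatible with it, as $N\geq 4m+2$. Otherwise, let $u$ be the first node after $J$ or, if there are no nodes, an endpoint of another cap. Since $J$ has $w$ elements, some $y\in J$ satisfies $d(y,u)\equiv-1$. The cap $J$ is far apart from all nodes and all other caps. So $\{y,u\}$ is long, and by the choice of $u$ it crosses no long diagonal of $T$. By Proposition~\ref{prop:compatible}, it can be added to $T$, a contradiction.
\end{proof}

\begin{definition}
A \emph{capped tiling} is a tiling with the following labels.
\begin{enumerate}
\item Each node $v$ has a pair $(p_v,q_v)$ of non-negative integers. Either $p_v+q_v=m$, and $v$ is called \emph{capped}, or $p_v=q_v=0$, and $v$ is called \emph{bare}.
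\item Each gap has an integer $\sigma\geq0$, its \emph{slack}.
\end{enumerate}
For the gap from $v$ to $v'$ we write $q=q_v$ and $p=p_{v'}$, and we call $g=w+q+\sigma+p$ its \emph{length}. We require that, for every tile $F$, the number
\[
\rho(F)=\frac1w\Big(2-\ell(F)+\sum_{\text{gaps of }F}g\Big)
\]
is an integer. In a capped tiling \emph{of $\Pnm$}, the nodes are vertices of $\Pnm$ and each gap satisfies $g=d(v,v')$. Its \emph{associated object} consists of the edges, together with the caps $[v-p_v,v+q_v]$ at the capped nodes.
\end{definition}

The cap at $v$ is \emph{attached} if $p_v\in\{0,m\}$, and \emph{crossing} otherwise. We write $\sigma^-_v$ and $\sigma^+_v$ for the slacks of the gaps ending and starting at $v$.

\begin{lemma}\label{lem:capped}
Taking the associated object is a bijection from the capped tilings of $\Pnm$ to the $m$-rigid objects which have nonempty skeleton and in which every cap contains a node. Every capped tiling can be drawn in $\Pnm$, uniquely up to rotation, for $n=\sum_F\rho(F)-1$, and this number is at least $3$.
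\end{lemma}

\begin{proof}
Take a labelled tiling, without assuming that $\rho$ is integral, and subdivide each gap into $g$ steps. Let $\{x,y\}$ be an edge. If there are $k$ tiles on the side containing $[x,y]$, then their lengths add up to $2k-1$. So their values of $\rho$ add up to $(d(x,y)+1)/w$. Each $\rho(F)$ is one such sum minus some others. Hence $\rho$ is integral if and only if $d(x,y)\equiv d(y,x)\equiv-1$ for all edges. Adding the two sides of an edge shows that there are $w\sum_F\rho(F)-2$ vertices. Since all gaps have length at least $w$, the edges are long, and so $n\geq3$.

By Proposition~\ref{prop:compatible}, in an $m$-rigid object each cap contains at most one node, and each node lies in at most one cap. For objects with these properties in which every cap contains a node, the same proposition says that $m$-rigidity amounts to two conditions. The long diagonals must not cross, and the intervals $J_v=[v-p_v,v+q_v]$ must be pairwise far apart. The latter says that all slacks are non-negative.
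\end{proof}

\subsection{A local criterion for maximality}
Fix a capped tiling of $\Pnm$. A gap from $v$ to $v'$ is \emph{narrow} if $\sigma\leq m$, and \emph{wide} otherwise. The \emph{window} of a wide gap is the interval $[v+q+w,\,v'-p-w]$, which has $\sigma-w+1$ elements. A vertex is far apart from all the intervals $J_u$ exactly when it lies in a window.

\begin{definition}
The \emph{available} vertices of a tile are its nodes and the vertices in the windows of its gaps. A tile is \emph{saturated} if the only diagonals joining two of its available vertices are the edges bounding it.
\end{definition}

\begin{proposition}\label{prop:local}
The object $T$ associated to a capped tiling is maximal $m$-rigid if and only if every tile is saturated and $\sigma_v^-+\sigma_v^+\leq m-1$ for every bare node $v$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:compatible} to find the diagonals $b\notin T$ which can be added to $T$.

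\Case{$b$ is a cap containing a node $v$} Write $b=[v-i,v+j]$, with $i+j=m$. It can be added exactly when $v$ is bare, $i\leq\sigma_v^-$ and $j\leq\sigma^+_v$. Such $i,j$ exist if and only if $\sigma_v^-+\sigma_v^+\geq m$.

\Case{$b$ is a cap containing no node} It can be added exactly when it is far apart from every $J_u$, that is, when it is contained in a window.

\Case{$b$ is long} An endpoint of $b$ which is not a node must be far apart from all nodes. It then lies in no cap, so it must also be far apart from all caps. Thus $b$ can be added exactly when it crosses no edge and each endpoint is a node or lies in a window. Equivalently, $b$ joins two available vertices of one tile.

\medskip
A node is far apart from all other available vertices. So a short diagonal joins two available vertices if and only if the cap is contained in a window. Hence a diagonal can be added as in the last two cases exactly when some tile is not saturated.
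\end{proof}

\subsection{The saturated tiles}
The next lemma solves the congruence conditions which saturation imposes. For a permutation $\pi$ of $\{1,\dots,r\}$ with $\pi(1)=1$, put $\pi(r+1)=1$. Let $\varepsilon_k=1$ if $\pi(k)>\pi(k+1)$, and $\varepsilon_k=0$ otherwise. Note that $\varepsilon_r=1$ when $r\geq2$.

\begin{lemma}\label{lem:arcs}
Let $r\geq2$ and $\lambda_1,\dots,\lambda_r\geq0$, and let $\alpha_1=0$ and $\alpha_2,\dots,\alpha_r\in\{0,\dots,m\}$. Put $I_i=\{\alpha_i,\dots,\alpha_i+\lambda_i\}$. The following are equivalent.
\begin{enumerate}
\item We have $y-x\not\equiv-1$ whenever $x\in I_i$, $y\in I_j$ and $i<j$.
\item There are a permutation $\pi$ with $\pi(1)=1$ and integers $e_1,\dots,e_r\geq0$ such that
\begin{gather}
\sum_{k=1}^r(\lambda_k+e_k+2\varepsilon_k)=m+1,\label{eq:sum}\\
\alpha_{\pi(k+1)}=\alpha_{\pi(k)}+\lambda_{\pi(k)}+e_k+2\varepsilon_k\qquad(1\leq k<r).\label{eq:alpha}
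\end{gather}
\end{enumerate}
When they hold, $\pi$ and the $e_k$ are unique, and
\begin{equation}\label{eq:range}
\lambda_1\leq\alpha_j\quad\text{and}\quad\alpha_j+\lambda_j\leq m-1\qquad(j\geq2).
\end{equation}
\end{lemma}

\begin{proof}
The differences $y-x$ fill the interval from $\alpha_j-\alpha_i-\lambda_i$ to $\alpha_j-\alpha_i+\lambda_j$. For $i=1$ this interval contains $\alpha_j$, so it avoids the class of $-1$ exactly when \eqref{eq:range} holds for $j$. Given \eqref{eq:range}, all differences have absolute value less than $m$, so only the value $-1$ itself has to be avoided. The condition for $i<j$ is then that $\alpha_j\geq\alpha_i+\lambda_i$ or $\alpha_i\geq\alpha_j+\lambda_j+2$.

For $i\neq j$, put $\delta_{ij}=2$ if $i>j$ and $\delta_{ij}=0$ if $i<j$, and write $i\prec j$ if $\alpha_j\geq\alpha_i+\lambda_i+\delta_{ij}$. We have $\delta_{ij}+\delta_{ji}>0$ and $\delta_{ij}+\delta_{jk}\geq\delta_{ik}$, so $\prec$ is a strict partial order. We have shown that (1) holds if and only if $\prec$ is a total order with least element $1$ and $\alpha_j+\lambda_j\leq m-1$ for all $j$. It is enough to check the last inequality for the greatest element.

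List such an order as $\pi(1)\prec\dots\prec\pi(r)$. The relations between successive terms are \eqref{eq:alpha} with $e_k\geq0$. Given these, the inequality for $\pi(r)$ is \eqref{eq:sum} with $e_r\geq0$.
\end{proof}

\begin{remark}\label{rem:linial}
If all $\lambda_i$ vanish, condition (1) describes the complement, modulo $w$, of the Linial arrangement $\{x_i-x_j=1: i<j\}$ studied in \cite{PS}. Counting such points by placing them around a circle goes back to Athanasiadis \cite{At}. The count for the Linial arrangement was expressed through Eulerian polynomials, and hence through descents, by Yoshinaga \cite{Yo}. Lemma~\ref{lem:arcs} is a version with intervals in place of points.
\end{remark}

\begin{definition}
A \emph{pattern} of size $r\geq2$ consists of:
\begin{enumerate}
\item symbols $X_1,\dots,X_r$, each marked `chain' or `window', such that $X_1$ is a chain and no two consecutive symbols are windows;
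\item integers $\lambda_i$, with $\lambda_i\geq1$ for chains and $\lambda_i\geq0$ for windows;
\item a permutation $\pi$ with $\pi(1)=1$, and integers $e_k\geq0$, satisfying \eqref{eq:sum}.
\end{enumerate}
We define $\alpha_1=0$ and $\alpha_2,\dots,\alpha_r$ by \eqref{eq:alpha}, and we put $X_{r+1}=X_1$, $\lambda_{r+1}=\lambda_1$ and $\alpha_{r+1}=-2$.
\end{definition}

By \eqref{eq:sum}, we have $\sum\lambda_i\leq m-1$, so there are finitely many patterns for each $m$. Consider the following types of labelled tile.

\begin{itemize}
\item[$\tC$] A closed tile of length $m+3$.
\item[$\tO1$] A tile with one chain, of length $\ell\leq m+1$, whose gap has $\sigma=\rem{\ell-2-q-p}$.
\item[$\tO r$] A tile built as follows from a pattern of size $r\geq2$. Its chains, in clockwise order, correspond to the chain symbols $X_i$ and have lengths $\lambda_i$. If $X_i$ and $X_{i+1}$ are both chains, the gap between them has
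\begin{equation}\label{eq:narrow}
\sigma=\rem{\alpha_{i+1}+\lambda_{i+1}-\alpha_i-q-p}.
\end{equation}
If $X_i$ is a window, the gap from $X_{i-1}$ to $X_{i+1}$ has
\begin{equation}\label{eq:wide}
q=\rem{\alpha_i-\alpha_{i-1}},\qquad\sigma=w+\lambda_i,\qquad p=\rem{\alpha_{i+1}+\lambda_{i+1}-\alpha_i-\lambda_i}.
\end{equation}
\end{itemize}

There is no restriction on $q$ and $p$ in $\tO1$ or in \eqref{eq:narrow}. For each of these types, $\rho$ is automatically an integer. This is clear for $\tC$ and $\tO1$. In type $\tO r$, the gap from a chain $X_i$ to the next chain $X_j$ has $g\equiv\alpha_j+\lambda_j-\alpha_i$, and these expressions add up to $\ell(F)-2$.

\begin{proposition}\label{prop:tiles}
A tile $F$ of a capped tiling of $\Pnm$ is saturated if and only if it has type $\tC$ or $\tO r$ for some $r\geq1$. In type $\tO r$ with $r\geq2$, any chain of $F$ may be taken as $X_1$.
\end{proposition}

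\begin{proof}
Suppose that $F$ is closed, with nodes $v_1,\dots,v_\ell$ in clockwise order. Then $\ell\equiv2$ and $\ell\geq3$. For $i<j$ we have $d(v_i,v_j)\equiv i-j$, so $\{v_i,v_j\}$ is a diagonal if and only if $j-i\equiv1$. If $\ell=w+2$, all these diagonals bound $F$. If $\ell>w+2$, then $\{v_1,v_{w+2}\}$ does not.

Suppose that $F$ is open, and choose a chain $X_1$. List the chains, viewed as sets of nodes, and the windows of $F$ in clockwise order as $X_1,\dots,X_r$. Put $\lambda_i=|X_i|-1$. Number the vertices of $\Pnm$ by $N$ consecutive integers, beginning at the first node of $X_1$, in such a way that the last node of $X_1$ is $0$. Then vertices $x<y$ form a diagonal if and only if $y-x\equiv-1$.

Residues go down by one at each step along a chain, and up by one at each step along a window. Let $\alpha_i$ be the remainder of the last element of $X_i$ if $X_i$ is a chain, and of the first element if it is a window. The residues of $X_i$ are then $\alpha_i,\dots,\alpha_i+\lambda_i$. After a full turn, the last node of $X_1$ has residue $N\equiv-2=\alpha_{r+1}$.

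The first node of a chain $X_i$ has residue $\alpha_i+\lambda_i$. Since $q$, $p$ and the slack of a narrow gap lie in $\{0,\dots,m\}$, they are determined by their residues. So the definitions of length and window give \eqref{eq:narrow} and \eqref{eq:wide}. Conversely, these equations determine $\alpha_2,\dots,\alpha_r$ successively from the labels of $F$.

If $r=1$, then \eqref{eq:narrow} is the equation in $\tO1$. As in the closed case, two non-consecutive nodes of the chain form a diagonal for some choice of the nodes exactly when $\lambda_1\geq w+1$. So $F$ is saturated if and only if it has type $\tO1$.

Let $r\geq2$. The absence of diagonals between different sets $X_i$ is condition (1) of Lemma~\ref{lem:arcs}. It implies that $\lambda_i\leq m-1$ for all $i$. In that case no window contains a diagonal, and the only diagonals within a chain are its edges. So $F$ is saturated if and only if condition (2) of the lemma holds, which means that $F$ has type $\tO r$.
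\end{proof}

Combining Lemmas~\ref{lem:nofree} and~\ref{lem:capped} with Propositions~\ref{prop:local} and~\ref{prop:tiles}, we obtain the classification.

\begin{theorem}\label{thm:main}
Let $m\geq1$ and $n\geq3$. Taking the associated object gives a bijection onto the set of all maximal $m$-rigid objects of $\Bm$ from the set of capped tilings of $\Pnm$ in which
\begin{enumerate}
\item every tile has type $\tC$ or $\tO r$ for some $r\geq 1$, and
\item every bare node $v$ satisfies $\sigma^-_v+\sigma^+_v\leq m-1$.
\end{enumerate}
Moreover, every labelled tiling satisfying $(1)$ and $(2)$ occurs, for $n=\sum_F\rho(F)-1$, and it determines the object up to shift.
\end{theorem}

\begin{corollary}\label{cor:facts}
The capped tiling of a maximal $m$-rigid object has the following properties.
\begin{enumerate}
\item Every chain has length at most $m+1$.
\item If $m\leq2$, the skeleton is connected.
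\item The initial node of a wide gap has a crossing cap.
\item A narrow gap between two different chains of a tile, of lengths $\ell$ and $\ell'$, satisfies $\ell+\ell'\leq\rem g\leq m-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from the inequality $\sum\lambda_i\leq m-1$ for patterns and from Lemma~\ref{lem:tilings}(2). For (3) and (4), take $X_1$ to be the chain preceding the gap. Then $q=\alpha_2$ in (3), and $g\equiv\alpha_2+\lambda_2$ in (4). Now apply \eqref{eq:range}.
\end{proof}

\begin{example}\label{ex:patterns}
For $m=1$ there are no patterns and no crossing caps. For $m=2$ there is one pattern, with a chain of length one and a window of one vertex. It gives $q=p=1$ and $g=8$. This tile occurs in the maximal $2$-rigid object $\{0,8\}\oplus\{12,1\}\oplus\{7,9\}$ of $\mathsf B_2(A_4)$, where the window is $\{4\}$.

For $m\geq3$ there is a pattern with two chains of length one, no windows, and $(e_1,e_2)=(0,m-3)$. We call a tile with this pattern a \emph{bridge}. Its two gaps are narrow, with $g\equiv2$ and $g\equiv-2$, and it places no restriction on the labels of its nodes.
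\end{example}

\section{Endomorphism algebras}

\subsection{Tiling algebras}
The \emph{tiling algebra} $A(G)=\kk Q/I$ of a tiling $G$ was defined in \cite[Section 3]{CP}. The vertices of $Q$ are the edges of $G$, and there is an arrow $a\to b$ whenever $b$ is the successor of $a$ in a fan. The ideal $I$ is generated by the paths of length two whose arrows come from different fans. The blocks of $A(G)$ are the tiling algebras of the components of $G$. By \cite[Proposition 3.2]{CP}, the connected tiling algebras are exactly the connected gentle algebras, without loops or $2$-cycles, in which each cycle is oriented and \emph{relation-full}, meaning that any two consecutive arrows on it compose to zero.

For a capped tiling $H$, let $H^+$ be the tiling formed by the edges of $H$ and its attached caps. A cap with label $(0,m)$ becomes the first edge in the fan at its node, and a cap with label $(m,0)$ becomes the last. The next result extends \cite[Proposition 3.6]{CP}.

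\begin{proposition}\label{prop:end}
Let $T$ be a maximal $m$-rigid object, with capped tiling $H$ and with $s$ crossing caps. Then $\End(T)\cong A(H^+)\times\kk^s$.
\end{proposition}

\begin{proof}
Let $a=\{x,y\}$ and $b=\{x',y'\}$ be summands of $T$ as in \eqref{eq:rect}. If $x'>x$ and $y'>y$, then $x'\geq x+w$ and $y'\geq y+w$. So $a$ and $b$ are both long and they cross, which is impossible. It follows that, for distinct summands, $\Hom(a,b)\neq0$ if and only if $a$ and $b$ share an endpoint and $a$ precedes $b$ in the fan there. A crossing cap shares no endpoint with another summand, so it contributes a block $\kk$.

A composite of nonzero maps within the fan at $x$ lifts to $(x,y)\to(x,y')\to(x,y'')$. It stays in the rectangle \eqref{eq:rect}, so it is nonzero. A composite of maps from two different fans lifts to $(x,y)\to(x,y')\to(x',y')$, with $x'>x$ and $y'>y$. By the first paragraph, $(x',y')$ is outside the rectangle, so this composite is zero. Choosing a nonzero map for each arrow now gives the isomorphism.
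\end{proof}

\begin{remark}
By Proposition~\ref{prop:end}, Lemma~\ref{lem:tilings} and Corollary~\ref{cor:facts}(3), $T$ is connected if and only if it has no crossing caps and all its tiles have type $\tC$ or $\tO1$. This is the case treated in \cite[Theorem 2.10]{CP}, where the tiles are those of $H^+$.
\end{remark}

A path in a gentle algebra is \emph{permitted} if no two consecutive arrows form a relation. It is \emph{forbidden} if its arrows are distinct and every two consecutive arrows form a relation. An \emph{open forbidden thread} is a maximal forbidden path which is not a cycle. We only consider paths of positive length. We will use the following dictionary; compare \cite[Section 3]{CP}.

\begin{lemma}\label{lem:dictionary}
Let $G$ be a tiling and $A(G)=\kk Q/I$.
\begin{enumerate}
\item The maximal permitted paths correspond to the fans with at least two edges, the open forbidden threads to the chains with at least two edges, and the cycles of $Q$ to the closed tiles.
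\item An edge has valency one in $Q$ if and only if it is the only edge at one endpoint, and is first or last in a fan of at least two edges at the other.
\item The algebra $A(G)$ determines the bound quiver $(Q,I)$, and the graph $G$ with its ordered fans.
\end{enumerate}
\end{lemma}

\begin{proof}
Each arrow lies in a tile, and two consecutive arrows form a relation exactly when they lie in the same tile. As the tiles form a tree, a cycle of $Q$ stays in one tile. This gives (1), and (2) holds by definition.

For (3), note that $Q$ has no multiple arrows and that $\dim e_aA(G)e_b\leq1$ for all $a,b$. So $a\to b\to c$ is a relation exactly when $e_aA(G)e_bA(G)e_c=0$. Thus the algebra determines $(Q,I)$, and hence the ordered fans with at least two edges. All other nodes lie on just one edge.
\end{proof}

\subsection{The blocks of the endomorphism algebras}

\begin{definition}
A connected gentle algebra $\kk Q/I\not\cong\kk$ is \emph{$m$-admissible} if it satisfies the following conditions.
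\begin{enumerate}
\item[(i)] Every cycle of $Q$ is oriented, relation-full and of length $m+3$.
\item[(ii)] There is a set $S$ of vertices of valency one, no two joined by a permitted path, such that each open forbidden thread has at most $m+1$ vertices outside $S$.
\end{enumerate}
\end{definition}

The last requirement says that each subpath of length $m+1$ of an open forbidden thread has an end in $S$. So (ii) is an instance of $2$-satisfiability, and can be tested in polynomial time.

We need one operation on tilings. Suppose that we are given several tilings, each with a chosen gap in a tile with one chain. Cut each circle open at the chosen gap, and place the resulting sequences of nodes one after another on a new circle. The chosen tiles merge into one tile, which has one chain from each tiling, and the other tiles are unchanged. We call this \emph{joining} the chosen tiles.

\begin{theorem}\label{thm:blocks}
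Let $m\geq2$. Let $\Lambda=\Lambda_1\times\dots\times\Lambda_c$, with $c\geq0$, be a product of connected basic algebras different from $\kk$. The following are equivalent.
\begin{enumerate}
\item For some $s\geq 0$ and some $n$, the algebra $\Lambda\times\kk^s$ is the endomorphism algebra of a maximal $m$-rigid object of $\Bm$.
\item Every $\Lambda_i$ is $m$-admissible, and $c\leq1$ if $m=2$.
\end{enumerate}
If $m\geq3$ and $(2)$ holds, then every $s\geq u+c+14$ occurs in $(1)$, where $u$ is the number of simple $\Lambda$-modules.
\end{theorem}

\begin{proof}
Assume (1), and let $H$ be the capped tiling of the object. By Proposition~\ref{prop:end}, $\Lambda_i\cong A(G)$ for a component $G$ of $H^+$. Condition (i) holds because closed tiles have type $\tC$. Let $S$ be the set of caps in $G$. They have valency one, and no two lie in the same fan. Deleting them from a chain of $G$ leaves consecutive edges of a chain of $H$, so (ii) follows from Corollary~\ref{cor:facts}(1). If $m=2$, then $H^+$ is connected by Corollary~\ref{cor:facts}(2), so $c\leq1$.

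Assume (2). Write $\Lambda_i=A(G_i)$, choose a set $S_i$ as in (ii), and let $H_i=G_i\setminus S_i$. By Lemma~\ref{lem:dictionary}, each $a\in S_i$ is a pendant edge which is first or last in the fan at some node $v$, and this fan contains other edges, none of them in $S_i$. So $H_i$ is a connected tiling and $v$ is one of its nodes. Label $v$ by $(0,m)$ if $a$ is first, and by $(m,0)$ if $a$ is last. Label all remaining nodes of $H_i$ by $(1,m-1)$, which gives crossing caps. Then $A(H_i^+)\cong\Lambda_i$, and there are no bare nodes. The closed tiles of $H_i$ have length $m+3$ by (i), and its chains have length at most $m+1$ by (ii).

If $c=1$, choose the slacks so that all open tiles have type $\tO1$. Then Theorem~\ref{thm:main} and Proposition~\ref{prop:end} give (1). If $c=0$, do the same with a single edge carrying two crossing caps.

Now let $m\geq3$. Every tiling has at least two tiles of length one, since the dual tree has at least two leaves. We can therefore arrange $H_1,\dots,H_c$ in a row, joining a tile of length one in each to a tile of length one in the next. Choose the slacks so that the merged tiles are bridges and the other open tiles have type $\tO1$. This proves (1). The number $s_0$ of crossing caps used is at most the number of nodes, which is at most $u+c$. (If $c=0$, start with the empty row and $s_0=0$.)

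It remains to adjust the number of simple blocks. Appending to the row a single edge with two crossing caps adds three simple blocks. Alternatively, append three single edges, and let $v$ be a node of the middle one. The two gaps at $v$ lie in different bridges, so we can give both of them $g\equiv2$. Make $v$ bare. Give the other five nodes crossing caps, in such a way that the caps at the two nodes next to $v$ extend one step towards $v$. Then $\sigma^-_v=\sigma^+_v=1$, and $2\leq m-1$, so Theorem~\ref{thm:main} applies. This adds eight simple blocks. Every integer $s-s_0\geq14$ has the form $3i+8j$ with $i,j\geq0$, which completes the proof.
\end{proof}

\section{Applications}

We now use the classification to study the size of maximal $m$-rigid objects, their number, and the problem of recognising their endomorphism algebras.

\subsection{The number of summands}

\begin{theorem}\label{thm:size}
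Let $m\geq1$ and $n\geq3$. Every maximal $m$-rigid object $T$ of $\Bm$ satisfies
\[
\frac{n+1}3\leq|T|\leq n+2\Big\lfloor\frac{n-3}{2m+1}\Big\rfloor .
\]
For all $m$ and $n$, the upper bound is attained by a connected object.
\end{theorem}

\begin{proof}
Let the skeleton have $V$ nodes, $c$ components and $z$ closed tiles. Let $C$ be the number of caps and $D$ the sum of the slacks. Adding the lengths of the gaps gives $N=wV+mC+D$. Hence the integer $y=V+C-n-1$ satisfies $C=wy+2+D$. By Lemma~\ref{lem:tilings},
\begin{equation}\label{eq:size}
|T|=(V-c+z)+C=n+y+z-(c-1).
\end{equation}
Put $h=\lfloor(n-3)/(2m+1)\rfloor$. For an integer $j$, the inequality $N\geq(2m+1)(wj+2)$ is equivalent to $j\leq h$. Since $V\geq C$, we have $N\geq(2m+1)C\geq(2m+1)(wy+2)$, and so $y\leq h$. The dual tree has $z$ vertices of valency $w+2$ coming from closed tiles, so it has at least $wz+2$ leaves. Each leaf is a tile bounded by one long diagonal, so its gap has length at least $2m+1$. Thus $z\leq h$, and the upper bound follows from \eqref{eq:size}.

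To attain it, write $n=3+(2m+1)h+j$ with $j\geq0$. Take the sides and inner chords of a $(wh+2)$-gon dissected into $h$ polygons with $w+2$ sides; if $h=0$, take a single edge. Label every node by $(0,m)$. Insert $j$ bare nodes in one gap, and connect each of them to the initial node of that gap. Give all open tiles type $\tO1$. There are $wh+2$ of them with $(\ell,q,p)=(1,m,0)$ and $\rho=2$, and $j$ with $(\ell,q,p)=(2,0,0)$ and $\rho=1$. All slacks are zero, so Theorem~\ref{thm:main} applies. Closed tiles have $\rho=-1$, so $\sum\rho=2(wh+2)+j-h=n+1$. Here $y=z=h$ and $c=1$, so $|T|=n+2h$.

For the lower bound, write
\[
N=\sum_v\Big(w+p_v+q_v+\tfrac12(\sigma_v^-+\sigma_v^+)\Big).
\]
A bare node contributes at most $\frac32w-1$. Every slack is at most $2w-2$, so a capped node contributes at most $4w-3\leq\frac92w-1$. Since $|T|\geq V/2+C$ and $V\geq2$, we get $N\leq3w|T|-2$, that is, $n+1\leq3|T|$.
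\end{proof}

We do not claim that the lower bound is sharp. For $m=1$, the least number of summands is $n-1$ by \cite[Section 4]{CS11}. The next example shows that no bound of the form $n-\text{constant}$ holds when $m\geq2$.

\begin{example}
Let $m\geq2$. Take nodes $u,v_0,\dots,v_{3k}$ in clockwise order, with edges $\{u,v_i\}$. Label $u$ by $(0,m)$, and label $v_0,v_1,\dots$ periodically by $(0,m)$, $(m,0)$, $(1,m-1)$. Give all tiles type $\tO1$. The two tiles of length one have $\rho=2$, and the others have $\rho=3,2,2$ periodically. We obtain a maximal $m$-rigid object with $n=7k+3$ and $|T|=6k+3$.
\end{example}

\subsection{The growth of the number of objects}
Fix $m$. Let $a_n$ be the number of maximal $m$-rigid objects of $\Bm$, and let $c_n$ be the number of connected ones.

\begin{proposition}\label{prop:growth}
If $m\geq2$, then $\limsup a_n^{1/n}>\limsup c_n^{1/n}$.
\end{proposition}

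\begin{proof}
Let $v$ be a node in the capped tiling of a maximal $m$-rigid object, with label $(p,q)$, and choose an edge $\{u,v\}$. Replace $v$ by seven consecutive nodes, all connected to $u$, with labels
\[
(p,q),\ (p,q),\ (m,0),\ (1,m-1),\ (0,m),\ (p,q),\ (p,q).
\]
Move each other edge at $v$ to the first or the last of them, according to the side of $\{u,v\}$ on which it lies. The old tiles are unchanged, and we give the six new tiles, of length two, type $\tO1$. If $v$ is bare, the first two new gaps have slacks $0,1$ and the last two have slacks $1,0$. So the conditions of Theorem~\ref{thm:main} still hold. A narrow gap has length less than $4w$, so each new tile has $\rho\leq3$, and $n$ grows by at most $18$.

A connected object has only narrow gaps, so it has at least $N/4w\geq n/4$ nodes. Apply the operation successively at the nodes in any subset. The crossing caps of the result mark the middles of the groups of seven. Collapsing these groups recovers the object and the subset, up to rotation. Hence, for $0<x\leq1$,
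\[
\sum_n a_nx^n\ \geq\ \sum_n\frac{c_n}{w(n+1)}\,x^n(1+x^{18})^{n/4}.
\]
Let $R$ be the radius of convergence of $\sum c_nx^n$. We have $R\leq1$ because $c_n\geq1$. We have $R>0$ because the number of noncrossing graphs on $N$ vertices is at most exponential in $N$. For $x$ slightly less than $R$ we have $x(1+x^{18})^{1/4}>R$, so the right-hand side diverges. Therefore $\sum a_nx^n$ has radius of convergence less than $R$.
\end{proof}

\subsection{Recognising endomorphism algebras}
Theorem~\ref{thm:blocks} leaves the number of simple blocks free. We finish by showing that prescribing it changes the nature of the problem.

\begin{theorem}\label{thm:NP}
The following problem is NP-complete: given an integer $m$ in unary and the bound quiver of a tiling algebra $\Lambda$, decide whether $\Lambda$ is the endomorphism algebra of a maximal $m$-rigid object of $\Bm$ for some $n$. It remains NP-complete when every block of $\Lambda$ is $m$-admissible and has a tree as its quiver.
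\end{theorem}

\begin{proof}
A certificate consists of an object $T$ and an isomorphism of bound quivers. It has polynomial size, since $n<3|T|$ by Theorem~\ref{thm:size}. It can be checked in polynomial time using Propositions~\ref{prop:compatible} and~\ref{prop:end} and Lemma~\ref{lem:dictionary}(3).

We reduce from numerical three-dimensional matching. An instance consists of three lists of $K$ positive integers and a bound $B$. It asks for a partition into $K$ triples, each with one entry from each list and with sum $B$. This problem is NP-complete even when the numbers are written in unary \cite[Problem SP16]{GJ}. We may assume that all entries are less than $B$ and that their total is $KB$. After scaling by $K$, we may also assume that $B\geq K$.

Add $6B$, $8B$ and $12B$ to the entries of the first, second and third list respectively, and call the results \emph{weights}. Suppose that three weights have sum $27B$. The three entries then add up to an odd multiple of $B$ less than $3B$, hence to $B$. The added terms therefore have sum $26B$, which forces one entry from each list. So the instance is solvable if and only if the weights can be partitioned into triples of sum $27B$. Put $w=m+1=27B-1$ and $\gamma=13B$. Every weight $\beta$ satisfies $2\leq\beta\leq\gamma$, and $2\gamma<w$.

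To a list of weights $\beta_1,\dots,\beta_k$ we associate a tiling with labelled nodes. Begin with nodes $v_0,\dots,v_{3k}$ in clockwise order and the edges $\{v_{j-1},v_j\}$. For each $i$, put $a_i=v_{3i-2}$ and $b_i=v_{3i-1}$, and call $\{a_i,b_i\}$ a \emph{port} of weight $\beta_i$. In the gap ending at $a_i$, insert $w-2-\beta_i$ nodes, and connect each to the node before it. In the gap starting at $b_i$, insert $w-1-\gamma$ nodes, and connect each to the node after it. Make the ends of the ports bare, and label all other nodes by $(0,m)$.

Let $H_0$ be the tiling of the whole first list, and let $H_1,\dots,H_{2K}$ be the tilings of the individual weights in the other two lists. Put $\Lambda=\prod_jA(H_j^+)$. It can be constructed in polynomial time. Each $H_j$ is a tree whose chains have length at most $w$, so the blocks of $\Lambda$ are as in the statement. A port $\{a,b\}$ of weight $\beta$ has the following properties in $H_j^+$.
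\begin{enumerate}
\item[(a)] No edge at $a$ or $b$ has an endpoint lying on only one edge.
\item[(b)] The port is itself a chain, running from $b$ to $a$.
\item[(c)] The chain starting at $a$ has length $w-\beta$, and the chain ending at $b$ has length $w-\gamma$.
\end{enumerate}

Suppose that the instance has a solution. For each triple, join the three tiles of length one bounded by its ports. Each such step attaches two new components to the part containing $H_0$. If the weights are $\beta_1,\beta_2,\beta_3$, give the merged tile the pattern with three chains of length one, $\pi$ the identity, and $e_i=\beta_i-2$. Equation \eqref{eq:sum} holds because $\beta_1+\beta_2+\beta_3=w+1$. By \eqref{eq:narrow}, the gap following the port of weight $\beta_i$ has slack $\beta_i$. Give all other tiles type $\tO1$. For a port $\{a,b\}$ of weight $\beta$, we then have
\[
\sigma_a^-=w-2-\beta,\qquad\sigma_a^+=\beta,\qquad\sigma_b^-\leq\gamma,\qquad\sigma_b^+=w-2-\gamma .
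\]
Since $w-2=m-1$, Theorem~\ref{thm:main} gives a maximal $m$-rigid object, and its endomorphism algebra is $\Lambda$.

Conversely, suppose that $\Lambda\cong\End(T)$, where $T$ is maximal $m$-rigid with capped tiling $H$. As $\Lambda$ has no simple block, there are no crossing caps. So all labels $p,q$ lie in $\{0,m\}$, and all gaps are narrow by Corollary~\ref{cor:facts}(3). By Lemmas~\ref{lem:dictionary}(3) and~\ref{lem:tilings}(1), the components of $H^+$ can be identified with the $H_j^+$, together with their chains. By (a), the ends of each port are bare nodes of $H$. By (b), each port is a chain of $H$.

Consider a gap with a bare end, in a tile with at least two chains. It has $\sigma=\rem{g}$ or $\sigma=\rem{g+1}$, and $\rem g\leq m-1$ by Corollary~\ref{cor:facts}(4). Therefore
\begin{equation}\label{eq:mono}
\sigma\geq\rem g .
\end{equation}

\Claim{1} A port $\{a,b\}$ of weight $\beta$ satisfies $\sigma_a^+\leq\beta$ and $\sigma_b^-\leq\gamma$.

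Put $L=w-\beta$. By (c), the chain of $H$ starting at $a$ has length $\ell=L-1$ if its last node has $q=m$, and $\ell=L$ otherwise. If its tile has type $\tO1$, then $\sigma_a^-=\rem{\ell-2-q}=L-2$ in both cases. Otherwise the tile has at least two chains, and $\sigma_a^-\geq\ell+1\geq L$ by \eqref{eq:mono} and Corollary~\ref{cor:facts}(4). So $\sigma_a^-\geq w-2-\beta$, and condition (2) of Theorem~\ref{thm:main} gives $\sigma_a^+\leq\beta$. The argument at $b$ is symmetric, with $L=w-\gamma$.

\Claim{2} A tile $F$ which has a port as a chain satisfies $t(F)\geq3$.

If $t(F)=1$, its gap has slack $\rem{-1}=m>\gamma$, contrary to Claim~1. Suppose that $t(F)=2$, and let $g,g'$ be the lengths of the gaps. The sum $\rem g+\rem{g'}$ is congruent to $\ell(F)-2$, and it is at least $2\ell(F)$ by Corollary~\ref{cor:facts}(4). So it is at least $w+\ell(F)-2\geq w$. But it is at most $2\gamma<w$ by \eqref{eq:mono} and Claim~1. This proves the claim.

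\medskip
There are $3K$ ports, and $H$ has $2K+1$ components. Summing over the tiles which have a port as a chain, and using Claim~2 and Lemma~\ref{lem:tilings}(2), we get
\[
3K\leq\sum t(F)\leq\tfrac32\sum\big(t(F)-1\big)\leq3K .
\]
Equality holds throughout. Hence there are $K$ such tiles, and each has exactly three chains, all of them ports. In one of these tiles all nodes are bare, so the three slacks are at least $2$ and their sum is congruent to $\ell(F)-2=1$. Their sum is therefore at least $w+1=27B$. By Claim~1, the three weights add up to at least $27B$. The total of all the weights is $27BK$, so each of the $K$ triples has sum exactly $27B$. Thus the instance is solvable.
\end{proof}

The reduction uses large values of $m$, and it does not settle the complexity of the problem for a fixed $m\geq3$.

\end{document}
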